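\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\one{\mathbf 1}
\def\de{\delta}
\def\e{\varepsilon}
\def\la{\lambda}
\def\vp{\varphi}
\def\FF{\mathcal F}
\def\AA{\mathcal A}
\def\OO{\mathcal O}
\def\mm{\mathsf m}
\def\hn{\hat n}
\def\tn{\tilde n}
\def\tZ{\tilde Z}
\def\tD{\tilde D}
\def\bt{\bar t}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Limit laws for distances in extremal linkage networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an extremal linkage network, every node of a layered graph links to the fittest node that it sees in the next layer, and its own fitness decides how far it sees. Heydenreich and Hirsch found the order of typical distances for standard Fr\'echet fitnesses of tail index $\de\ne2$. We determine the asymptotic distribution of these distances for every $\de>0$ and without max-stability. For Fr\'echet fitnesses with $\de=2$, the order is $N^2/\log N$. At $\de=1$, the constant in front of the tail matters. As it decreases, the order passes through $\log N$, $(\log N)^2\log\log N$, a continuum of powers of $N$, $N/\log N$ and $N$.
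\end{abstract}

\maketitle

\section{Motivation}

Short distances are a recurring feature of real networks, and one would like to derive them from a simple local rule. In \cite{HH19}, Heydenreich and Hirsch obtained logarithmic distances from reinforcement on a layered graph, where the range of the edges is prescribed to grow with the layer. In their \emph{extremal linkage networks} \cite{HH}, the range is generated by the network itself: a fit node sees far, and is therefore likely to find an even fitter one. For layers of $N$ nodes and the standard Fr\'echet law $\P(F\le s)=\exp(-s^{-\de})$, their Theorem 2 describes the typical distance $H_N$ as follows.
\begin{itemize}
\item If $\de<1$, then $H_N-\log_{1/\de}\log N$ is tight.
\item If $\de=1$, then $H_N/\log_\mu N\to1$ in probability, where $\mu=2e^\gamma$ and $\gamma$ is Euler's constant.
\item If $\de\in(1,2)\cup(2,\infty)$, then $H_N/N^{\de\wedge2}$ is tight in $(0,\infty)$.
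\end{itemize}
To our knowledge, this is the best result available. It leaves three questions. What happens at $\de=2$, where \cite{HH} anticipates possible logarithmic corrections? What are the limit laws? And how much of the picture depends on the choice of the standard Fr\'echet law?

We answer these questions here. For $\de\ne1$, regular variation of the tail suffices for a limit law. For $\de=1$, the picture is not universal, even among max-stable laws: multiplying all fitnesses by a constant below $e^{-\gamma}/2$ turns logarithmic distances into polynomial ones.

Our starting point is that the number of nodes seen along a directed path is a \emph{maximal branching process} in the sense of Lamperti \cite{Lam70,Lam72}; see also \cite{HM}. The threshold $e^{-\gamma}$ for the recurrence of such a process is due to him, and stationary tails were studied by Lebedev \cite{Leb}. Distances depend on two such processes, which interact through the geometry. To control the interaction, we use the coupling from \cite[Lemma 11]{HH}. Our exponential limits follow the principle that a rare event of a rapidly mixing chain has an almost exponential waiting time \cite{Ald}, familiar from coalescing random walks on tori \cite{Cox}.

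\section{Model and results}

Each layer is a copy of the torus $\Z_N=\Z/N\Z$, on which $|x|$ denotes the distance from $0$. The nodes $(i,h)\in\Z_N\times\Z$ carry i.i.d.\ fitnesses $F_{i,h}$. These are copies of a positive random variable $F$ with a continuous distribution function, and we put $\bar F(s)=\P(F>s)$. The \emph{window} of $(i,h)$ consists of the nodes $(j,h+1)$ with $|i-j|\le\lceil F_{i,h}\rceil$. Its cardinality, the \emph{scope} of $(i,h)$, equals $N\wedge\vp(F_{i,h})$, where $\vp(f)=1+2\lceil f\rceil$. Every node sends an arrow to the fittest node in its window. Two walkers start from independent uniform nodes of layer $0$ and follow the arrows. As in \cite{HH}, $H_N$ is the first layer in which they meet.

The limits involve the scopes of a single walker when $\Z_N$ is replaced by $\Z$. They form a Markov chain $(\hn_h)_{h\ge0}$, where $\hn_0$ is distributed as $\vp(F)$, and $\hn_{h+1}$ as the maximum of $\hn_h$ independent copies of $\vp(F)$. We write $\Pi$ for its stationary law, when there is one. If $\E F<\infty$, then $\Pi$ exists and has a finite mean $\mm$; see Section \ref{lightSec}. The integral of $f$ with respect to $\Pi$ is denoted by $\Pi(f)$, and $\Rightarrow$ stands for convergence in distribution as $N\to\infty$.

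\subsection{Tail index below one}
Let $\de\in(0,1)$, and suppose that $\bar F$ is regularly varying with index $-\de$ or that $\bar F(s)\asymp s^{-\de}$. Fix $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$ and all difference quotients in some $[\theta_1,\theta_2]\subset(0,1)$, such that
\[
g(y)=-\log\bar F(e^y)+O(1).
\]
In the first case, $g$ is provided by Karamata's representation theorem \cite{BGT}. In the second, we take $g(y)=\de y$. Let $g^{\circ h}$ be the $h$th iterate of $g$.

\begin{theorem}[Distances for $\de<1$]\label{heavyThm}
The limit $W=\lim_h g^{\circ h}(\log\hn_h)$ exists almost surely, lies in $(0,\infty)$ and has no atoms. If $W'$ is an independent copy, then the total variation distance between $H_N$ and
\[
1+\min\{h\ge0:\ g^{\circ h}(\log N)\le W\wedge W'\}
\]
tends to $0$.
\end{theorem}

For $\bar F(s)\asymp s^{-\de}$, this gives the approximation $1+\lceil\log_{1/\de}\log N-\log_{1/\de}(W\wedge W')\rceil$.

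\subsection{Tail index one}
Suppose that, for some $a,\e>0$,
\begin{equation}\label{oneEq}
\bar F(s)=as^{-1}\big(1+O(s^{-\e})\big),\qquad\text{and put}\qquad\mu=2ae^\gamma.
\end{equation}

\begin{theorem}[Distances for $\de=1$]\label{oneThm}
Assume \eqref{oneEq}. Let $\mathcal N,\mathcal N'$ be independent standard normal variables, and let $\mathcal E$ be standard exponential.
\begin{enumerate}
\item If $\mu>1$, then
\[
\frac{H_N-\log_\mu N}{\sqrt{\log_\mu N}}\Rightarrow\frac{\pi}{\sqrt6\,\log\mu}\max\{\mathcal N,\mathcal N'\}.
\]
\item If $\mu=1$, then
\[
\frac{H_N}{(\log N)^2\log\log N}\Rightarrow\frac{24}{\pi^3}\,\mathcal E.
\]
\item If $\mu<1$, let $\kappa$ be the unique solution of $(2a)^\kappa\Gamma(1-\kappa)=1$ in $(0,1)$. Then, there is a constant $C_F\in(0,\infty)$ such that $H_N/b_N\Rightarrow C_F\mathcal E$, where
\[
b_N=\begin{cases}
N^{2\kappa}&\text{if $\kappa<1/2$, that is, $a>1/(2\pi)$},\\
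N/\log N&\text{if $\kappa=1/2$, that is, $a=1/(2\pi)$},\\
N&\text{if $\kappa>1/2$, that is, $a<1/(2\pi)$}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\subsection{Tail index above one}
Put $V(s)=\E[(F\wedge s)^2]$. We consider two cases.
\begin{enumerate}
\item[\bf(S)] $\bar F$ is regularly varying with index $-\de$, where $\de\in(1,2)$. Then, we set $\psi(0)=0$ and
\[
b_N=\frac1{2\mm\bar F(N/2)},\qquad\psi(k)=1+\de\int_0^1\Big(1-\frac{\sin\pi kx}{\pi kx}\Big)\frac{\mathrm dx}{x^{1+\de}}\quad(k\ne0).
\]
\item[\bf(G)] $V$ is slowly varying. Then, we set $\psi(k)=2\pi^2k^2$ and
\[
b_N=\frac{6N^2}{\Pi(n^2)-1}\ \text{ if $\E F^2<\infty$},\qquad b_N=\frac{3N^2}{2\mm V(N)}\ \text{ if $\E F^2=\infty$}.
\]
\end{enumerate}
Case (G) includes all laws of finite variance and all regularly varying tails of index $-2$.

\begin{theorem}[Distances for $\de>1$]\label{lightThm}
Under {\rm(S)} or {\rm(G)}, we have $H_N/b_N\Rightarrow\mathcal T$, where $0<\mathcal T<\infty$ almost surely and
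\[
\E e^{-\la\mathcal T}=\Big(\sum_{k\in\Z}\frac{\la}{\la+\psi(k)}\Big)^{-1},\qquad\la>0.
\]
\end{theorem}

Under (G), the transform equals $\tanh(\sqrt{\la/2})/\sqrt{\la/2}$. Thus, $\mathcal T$ is the exit time from $(0,1)$ of a Brownian motion with a uniform starting point. For the standard Fr\'echet law with $\de=2$, we have $V(N)\sim2\log N$, so that
\[
\frac{4\mm\log N}{3N^2}\,H_N\Rightarrow\mathcal T.
\]

The three theorems cover the Fr\'echet laws of every index and every scale. Two limitations remain. First, $C_F$ is obtained as a limit and not in closed form. Second, we do not treat slowly varying corrections to \eqref{oneEq}. At $\mu=1$, corrections of relative order $1/\log s$ can already make the scopes transient or positive recurrent \cite{Lam72}.

\subsection{Organization}
Section \ref{coupSec} provides the common tools. Theorems \ref{heavyThm}, \ref{oneThm} and \ref{lightThm} are proved in Sections \ref{heavySec}, \ref{oneSec} and \ref{lightSec}, respectively.

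\section{Scopes and coupling}\label{coupSec}

Throughout, $N$ is large, $c$ and $C$ are positive constants not depending on $N$, and whp means with probability tending to $1$. Times are rounded where necessary. We abbreviate
\[
L=\log N,\qquad K=(\log L)^2.
\]

Let $Q(t)=\inf\{s:\P(F\le s)\ge e^{-1/t}\}$, and let $(E_h)$ be i.i.d.\ standard exponential variables. Then, $Q(n/E_h)$ is distributed as the maximum of $n$ fitnesses. Hence, the scopes of a walker on $\Z$ and on $\Z_N$ can be realized as
\[
\hn_h=\vp\big(Q(\hn_{h-1}/E_h)\big),\qquad n_h=N\wedge\vp\big(Q(n_{h-1}/E_h)\big).
\]
The default start is $\hn_{-1}=n_{-1}=1$, whereas $\hn_0=n_0=n$ under $\P_n$. Put $\tau_r=\min\{h\ge0:\hn_h\ge r\}$. Both recursions are monotone, $n_h\le\hn_h$, and $n_h=N\wedge\hn_h$ for $h\le\tau_N$. From any state, both chains jump with positive probability to the smallest possible value $n_*$ of $\vp(F)$. In particular, $(n_h)$ has a unique stationary law $\Pi_N$. For the default start, $n_h$ is stochastically below $\Pi_N$, which is below $\Pi$ if the latter exists. The location of a maximum is uniform and independent of its value. Therefore, given all its scopes, a walker makes independent steps that are uniform on its windows.

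Two walkers are described by a state $z=(x,n,n')$, consisting of the difference of their positions and their two scopes. We distinguish the \emph{true pair} $Z_h=(D_h,n_h,n_h')$, which moves in one fitness field, from the \emph{independent pair} $\tZ_h=(\tD_h,\tn_h,\tn_h')$, which moves in two independent fields. Put $H=\min\{h\ge1:D_h=0\}$. Let $\nu_0$ be the law under which $x$ is uniform and $n,n'$ are independent copies of $N\wedge\vp(F)$. Under $\P_{\nu_0}$, the law of $H$ is within total variation distance $1/N$ of that of $H_N$. The independent pair has the stationary law $\nu=\mathrm{Unif}(\Z_N)\otimes\Pi_N\otimes\Pi_N$.

If $I,I'$ are the windows in state $z$, then the true pair coalesces in the next step with probability $p(z)=|I\cap I'|/|I\cup I'|$. Summing $|I\cap I'|$ over $x$ gives $nn'$, so that
\begin{equation}\label{avEq}
\tfrac12(n\wedge n')\le\sum_{x\in\Z_N}p(x,n,n')\le n\wedge n'.
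\end{equation}

\begin{lemma}[Coupling]\label{coupLem}
From any common initial state, $Z$ and $\tZ$ can be constructed as Markov chains in one filtration $(\FF_h)$, with a stopping time $1\le\zeta\le H$ such that $Z_h=\tZ_h$ for $h<\zeta$ and
\[
p(Z_h)\le\P(\zeta=h+1\,|\,\FF_h)\le4p(Z_h)\qquad\text{on }\{\zeta>h\}.
\]
Moreover, the following hold.
\begin{enumerate}
\item For every stopping time $T$, we have $\P(\zeta\le T)\le4\,\E\sum_{h<T}p(\tZ_h)$. For every $t$, we have $\P(H=\zeta\le t)\ge\frac14\P(\zeta\le t)$.
\item If $0\le q\le p$ and $G(z)=\E_z\sum_{h<t}q(\tZ_h)$, then $\P_z(H\le t)\ge G(z)/(4+4\max G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The construction is that of \cite[Lemma 11]{HH}. Say $|I|\le|I'|$. For the second independent walker, resample the fitnesses in $I\cap I'$. Declare a failure if the maximum over $I'$ lies in $I\cap I'$ before or after the resampling. This event contains coalescence and has probability at most $2|I\cap I'|/|I'|\le4p$. Outside it, the two pairs make the same step. Let $\zeta$ be the first failure, after which the pairs evolve independently. Summing over $h$ gives (1). Splitting the sum defining $G(z)$ at $\zeta$ gives $G(z)\le\P_z(\zeta\le t)(1+\max G)$, and (2) follows.
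\end{proof}

Let $T_x=\min\{h\ge0:\tn_h\wedge\tn_h'\ge Ne^{-x}\}$. Under $\nu_0$ and $\nu$, the difference $\tD_h$ is uniform and independent of the scope sequences. Hence, under both laws, \eqref{avEq} and Lemma \ref{coupLem} yield
\begin{equation}\label{earlyEq}
\P(\zeta\le T_K\wedge L^3)\le4L^3e^{-K}\longrightarrow0.
\end{equation}

\section{Distances -- Tail index below one}\label{heavySec}

The following lemma extends \cite[Lemma 4]{HH}. Normalizing by iterates is a device known from branching processes with infinite mean \cite{SB}.

\begin{lemma}[Growth of the scopes]\label{growLem}
The limit $W$ exists, lies in $(0,\infty)$ and has no atoms. If $W_h$ is defined by $g^{\circ h}(W_h)=W$, then $\sup_h\E|W_h-\log\hn_h|<\infty$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{heavyThm}]
Let $\ell=\min\{h:W_h\ge L\}$. Since $\theta_2^{-h}W\le W_h\le\theta_1^{-h}W$, we have $\ell\le C\log L$ whp. By Markov's inequality, whp $|W_h-\log\hn_h|\le K$ for all $h\le C\log L$.

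Next, whp no $W_h$ lies in $[L-2K,L+2K]$. Indeed, fix $M$ and suppose that $W\in[1/M,M]$. Then, $|W_h-L|\le2K$ forces $h\ge c\log L$, so that $|W-g^{\circ h}(L)|\le2K\theta_2^h=o(1)$. The number of $h$ with $g^{\circ h}(L)\in[1/(2M),2M]$ is bounded in $N$, and $W$ has no atoms. This proves the claim.

Consequently, whp the scope stays below $Ne^{-K}$ before time $\ell$ and equals $N$ at time $\ell$. It then remains at $N$ for $L$ steps whp, because $\P_N(n_1<N)\le(1-\bar F(N))^N\le\exp(-N^c)$. Apply this to both independent walkers. Whp, $T_K=\ell\vee\ell'$ and both scopes equal $N$ at that time. By \eqref{earlyEq}, whp the true pair is in the same state and has not coalesced. Hence, $H=1+(\ell\vee\ell')$ whp, which is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growLem}]
Write $y_h=\log\hn_h$. We have $\bar F(Q(n/E))=1-e^{-E/n}\asymp1\wedge(E/n)$. By the choice of $g$,
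\begin{equation}\label{gEq}
\big|g(y_{h+1})-(y_h-\log E_{h+1})_+\big|\le C.
\end{equation}
In particular, $|g(y_{h+1})-y_h|\le C+|\log E_{h+1}|$. As $g$ is a contraction, $W_h=\lim_jg^{\circ j}(y_{h+j})$ exists, $g(W_{h+1})=W_h$, and
\[
|W_h-y_h|\le R_h:=\sum_{j\ge0}\theta_2^j\big(C+|\log E_{h+j+1}|\big).
\]
The $R_h$ are integrable and identically distributed, and $R_h$ is independent of $\mathcal G_h=\sigma(E_0,\dots,E_h)$.

Now, $W>0$ whenever $R_h<y_h$ for some $h$. Since $F$ is unbounded, $\limsup_hy_h=\infty$. Thus, $\limsup_h\P(W>0\,|\,\mathcal G_h)=1$, and $W>0$ almost surely by L\'evy's 0-1-law.

Finally, \eqref{gEq} gives $|W_h-(y_h-\log E_{h+1})_+|\le C+R_{h+1}$. Choose $M$ with $\P(C+R_{h+1}\le M)\ge1/2$. On this event, the two possibilities $-\log E_{h+1}\in[0,1]$ and $-\log E_{h+1}>2M+1$ lead to disjoint ranges of $W_h$. Hence, $\P(W=w\,|\,\mathcal G_h)\le1-c$ for all $w$ and $h$. By L\'evy's law again, $\P(W=w)=0$.
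\end{proof}

\section{Distances -- Tail index one}\label{oneSec}

Put $\xi_h=\log(2a/E_h)$ and $S_h=\xi_1+\dots+\xi_h$, and let $\xi$ be a generic increment. Then,
\[
\E\xi=\log\mu,\qquad\sigma^2:=\operatorname{Var}\xi=\pi^2/6,\qquad\E e^{\theta\xi}=(2a)^\theta\Gamma(1-\theta)\quad(\theta<1).
\]
We may decrease $\e$ in \eqref{oneEq}, and in particular assume $\e<1$. Then, $Q(t)=at(1+O(t^{-\e}))$ as $t\to\infty$. Hence, for a positive nondecreasing function $\Psi$,
\begin{equation}\label{psiEq}
\log\hn_{h+1}=\Psi(\log\hn_h+\xi_{h+1}),\qquad|\Psi(y)-y|\le Ce^{-\e y}\quad(y\in\R).
\end{equation}
Since $\P_n(\hn_1\ge s)\asymp n/s$ for $s\ge n$, we also have
\begin{equation}\label{overEq}
\E_n\hn_1^\theta\le C_\theta n^\theta\quad(0<\theta<1),\qquad\P_n(\hn_{\tau_r}\ge s)\le Cr/s\quad(n<r\le s).
\end{equation}

We compare $Y_h=\log n_h$ with the reflected walk given by $\Lambda_0=L-Y_0$ and $\Lambda_{h+1}=(\Lambda_h-\xi_{h+1})_+$, that is,
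\begin{equation}\label{lindEq}
\Lambda_h=\max\Big\{\Lambda_0-S_h,\ \max_{1\le j\le h}(S_j-S_h)\Big\}.
\end{equation}
If $\mu\ge1$ and $Y_0\ge3L/4$, then
\begin{equation}\label{compEq}
\P\big(|L-Y_h-\Lambda_h|\le1/4\text{ for all }h\le L^2/K\big)=1-O(L^{-2}).
\end{equation}
Indeed, by Chernoff's bound, $\Lambda$ exceeds $L/2$ during this period with probability at most $L^4e^{-cK}$. As long as it does not, \eqref{psiEq} shows inductively that each step adds an error of at most $Ce^{-\e L/3}$.

\subsection{Proof for $\mu>1$}

\begin{proof}[Proof of Theorem \ref{oneThm}; $\mu>1$]
First, $\log\hn_h-S_h$ is almost surely bounded. To see this, suppose that $\log\hn_0\ge y$ for a large $y$ and that $S_j\ge(j\log\mu-y)/2$ for all $j$. Then, induction and \eqref{psiEq} give $|\log\hn_j-\log\hn_0-S_j|\le1$ for all $j$. The probability of the condition on $S$ tends to $1$ as $y\to\infty$, and the chain exceeds every level. The claim follows from the strong Markov property.

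Let $r=Ne^{-K}$. The central limit theorem for the first passage times of $S$ now gives
\[
(\tau_r-\log_\mu N)\big/\sqrt{\log_\mu N}\Rightarrow(\sigma/\log\mu)\,\mathcal N.
\]
It therefore suffices to show that $0\le H-(\tau_r\vee\tau_r')\le3K^2$ whp, where $\tau_r,\tau_r'$ belong to the two independent walkers.

The variable $\sup_j(-S_j)$ has exponential tails. By \eqref{lindEq} and \eqref{compEq},
\begin{equation}\label{stayEq}
\P(Y_h<L-x)\le Ce^{-cx}+o(1)
\end{equation}
uniformly in $Y_0\ge L-K$, $K^2\le h\le L^2/K$ and $x\ge1$. Taking $x=K$, we get $0\le T_K-(\tau_r\vee\tau_r')\le K^2$ whp. By \eqref{earlyEq}, whp $H>T_K$ and $Z_{T_K}=\tZ_{T_K}$.

Now, restart the true pair at $T_K$, fix $x$, and call a time \emph{good} if both scopes are at least $Ne^{-x}$. By Harris' inequality, one step after a good time both scopes equal $N$ with probability at least some $c_x>0$. The walkers then coalesce in the following step. So the expected number of good times before $H$ is at most $2/c_x$. On the other hand, \eqref{stayEq} applies to each true walker, and bounds the expected proportion of bad times in $[K^2,2K^2)$. By Markov's inequality,
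\[
\P(H\ge2K^2)\le4/(c_xK^2)+Ce^{-cx}+o(1).
\]
Let $N\to\infty$ and then $x\to\infty$.
\end{proof}

\subsection{A criterion for exponential limits}
For $\mu\le1$, the walkers forget their initial state long before they meet. Put $\bt=\max_z\E_zH$, which is finite since $F$ is unbounded, and $f(z)=\E_zH/\bt$.

\begin{lemma}[Exponential limit]\label{expLem}
Suppose that $t'=t_N'$ satisfies $\max_n\E_n\tau_N=o(t')$, and that $\P(\zeta\le t')\to0$ under $\nu$ and $\nu_0$. Then, $H/\bt\Rightarrow\mathcal E$ under both laws. Moreover, uniformly in $z$,
\begin{equation}\label{fEq}
1-f(z)\le\P_z(\zeta\le t')+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Choose $t=o(t')$ with $\max_n\E_n\tau_N=o(t)$. Then, $t=o(\bt)$. When the scope chain started from the smallest state reaches $N$, all copies driven by the same variables $E_h$ agree, and the next position is uniform. Hence, the law of $\tZ_t$ is within total variation distance $o(1)$ of $\nu$, uniformly in the start.

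Put $\omega(z)=\P_z(\zeta\le t)$. By the Markov property, $f(z)=\E_z[f(Z_t);H>t]+o(1)$, so that
\[
|f(z)-\nu(f)|\le\omega(z)+o(1).
\]
As $\nu(\omega)\to0$, this gives $\E_z|f(\tZ_t)-\nu(f)|\to0$ uniformly in $z$. A failure leads to coalescence with probability at least $1/4$, and thus
\[
f(z)\le(1-\omega(z))\,\nu(f)+\tfrac34\omega(z)+o(1).
\]
At a state with $f(z)=1$, this forces $\nu(f)\to1$. We obtain \eqref{fEq}, and also $1-f(z)\le4\P_z(H\le t)+o(1)$.

Now, start from $\nu$ or $\nu_0$. Then, $\E H\sim\bt$, and uniformly in $h$,
\[
\E[(H-h)_+]/\bt=\E[f(Z_h);H>h]=\P(H>h)+O\big(\P(h<H\le h+t)\big)+o(1).
\]
Since $\max_z\P_z(H>2\bt)\le1/2$, the variables $H/\bt$ are uniformly integrable. Every subsequential limit $X$ therefore satisfies $\E X=1$ and $\E(X-s)_+=\P(X>s)$ for almost all $s>0$. The function $m(s)=\E(X-s)_+$ solves $m'=-m$ with $m(0)=1$, so $X$ is standard exponential.
\end{proof}

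\subsection{Proof for $\mu=1$}
Here, the two log-scopes resemble a reflected Brownian motion in the square $[0,L]^2$, which has to find a corner. Put
\[
J=(\log L)^3,\qquad m_N=\frac4{\pi\sigma^2}L^2\log L=\frac{24}{\pi^3}L^2\log L,\qquad\varrho_h=\sqrt{\frac2{\pi\sigma^2h}}.
\]

\begin{lemma}[Critical scopes]\label{critLem}
Let $\mu=1$.
\begin{enumerate}
\item $\max_n\E_n\tau_N\le CL^2$ and $\Pi_N[Ne^{-J},N]\sim J/L$.
\item $\P(Y_h\ge L-J)\le(1+o(1))J(\varrho_h+1/L)$, uniformly in $Y_0$ and $1\le h\le L^3$.
\item $\P(Y_h\ge L-J)\ge(1-o(1))J\varrho_h$, uniformly in $Y_0\ge L-K$ and $J^3\le h\le L^2/K$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Coalescence near the corner]\label{cornLem}
Let $\mu=1$. Then, $\P_z(H>L)\to0$ uniformly over states with $n\wedge n'\ge Ne^{-J}$.
\end{lemma}

We postpone both proofs and first complete the critical case.

\begin{proof}[Proof of Theorem \ref{oneThm}; $\mu=1$]
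Fix $s>0$ and put $t=sm_N$. Let $O_t$ count the times $h<t$ at which $\tn_h\wedge\tn_h'\ge Ne^{-J}$. Squaring and summing the estimates of Lemma \ref{critLem} gives
\[
\E_{\nu_0}O_t\le\E_\nu O_t\sim t\,\frac{J^2}{L^2},\qquad\max_z\E_zO_t\le(1+o(1))(m_N+t)\frac{J^2}{L^2}.
\]
It also gives $\E_zO_{L^2}\ge(1-o(1))m_NJ^2/L^2$ whenever $n\wedge n'\ge Ne^{-K}$. Applying the strong Markov property to $O_{t+L^2}$ at $T_K$, and to $O_t$ at $T_J$, we get
\[
\P(T_K\le t)\le s+o(1)\ \text{ under $\nu$ and $\nu_0$},\qquad\P_\nu(T_J\le t)\ge\frac s{1+s}-o(1).
\]
By the first bound and \eqref{earlyEq}, $\P(\zeta\le t)\le s+o(1)$. So Lemma \ref{expLem} applies with $t'=L^2\sqrt{\log L}$. Since $T_J\le T_K$, the second bound, \eqref{earlyEq} and Lemma \ref{cornLem} give $\P_\nu(H\le t+L)\ge s/(1+s)-o(1)$. Hence, every limit point $\la\in[0,\infty]$ of $m_N/\bt$ satisfies
\[
\frac s{1+s}\le1-e^{-\la s}\le s\qquad\text{for all }s>0.
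\]
Letting $s\to0$ shows that $\la=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{critLem}]
{\bf Parts (2) and (3).} The increments have exponential moments. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, there is a Brownian motion $B$ of variance $\sigma^2$ with $\P(\max_{h\le m}|S_h-B_h|>C\log m+x)\le Ce^{-cx}$. Outside an event of probability $O(L^{-2})$, both $|S_h-B_h|$ and the oscillation of $B$ on $[h-1,h]$ are therefore at most $K/10$ for all $h\le L^3$.

As $\sup_{s\le h}(B_s-B_h)$ is distributed as $|B_h|$, formulas \eqref{lindEq} and \eqref{compEq} bound the probability in (3) from below by $\P(|B_h|\le J-2K)-O(L^{-2})$. This proves (3).

For (2), let $U$ be the Brownian motion driven by $B$, started at $L$ and reflected in $[0,L]$. Work on the event above. Given $h$, let $j\le h$ be the last index such that $Y_j\le K$ or $U$ visits $L$ during $[j-1,j]$; the index $0$ always qualifies. Then, $Y_j\le U_j+K$ and $U_h-U_j\ge B_h-B_j$. For $j<i\le h$ we have $Y_i>K$, so \eqref{psiEq} gives $Y_i\le Y_{i-1}+\xi_i+Ce^{-\e K/2}$. Altogether, $Y_h\le U_h+2K$. By the method of images, the density of $U_h$ is at most $\varrho_h+1/L$. This proves (2).

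{\bf Part (1).} Write $\AA u(y)=\E u(\Psi(y+\xi))-u(y)$ for $y\ge0$, and let $\theta=\e/2$. By \eqref{psiEq},
\[
\AA y=O(e^{-\e y}),\quad\AA y^2=\sigma^2+O(e^{-\theta y}),\quad\AA e^{-\theta y}=(\E e^{-\theta\xi}-1)e^{-\theta y}+O(e^{-\e y}),
\]
where $\E e^{-\theta\xi}>1$. For large $y_0$, the nondecreasing function $v(y)=(y+e^{-\theta y}-y_0)_+$ satisfies $\AA v\ge ce^{-\theta y}$ on $[0,\infty)$. Where $v>0$, this follows from the display. Where $v=0$, it holds because $F$ is unbounded. Thus, $u(y)=y^2+C_1v(y)$ satisfies $\AA u\ge\sigma^2$ for large $C_1$. Optional stopping and \eqref{overEq} give $\E_n\tau_N\le CL^2$.

The upper bound on $\Pi_N[Ne^{-J},N]$ is part (2) with a stationary start and $h=L^3$. For the lower bound, put $J'=J-K$, $w(y)=(y-L+J')_+^2$ and $\tilde u=u-(L/J')w$. On $[L,\infty)$, we have $\tilde u'\le C_1$. Therefore,
\[
\E\tilde u\big(L\wedge\Psi(y+\xi)\big)-\tilde u(y)\ge\sigma^2-(L/J')\AA w(y)-C_1\E\big(\Psi(y+\xi)-L\big)_+.
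\]
For $y<L-J$, the right-hand side is at least $\sigma^2-CLe^{-K}$, as $\xi$ has an exponential tail of rate $1$. For $L-J\le y\le L$, it is at least $-(1+o(1))\sigma^2L/J$, because $(x+\xi)_+^2\le x_+^2+2x_+\xi+\xi^2$. The left-hand side has mean zero in stationarity, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cornLem}]
Let $x=J^{3^i}$ for a fixed $i\ge0$, and suppose that both log-scopes start above $L-x$. We apply Lemma \ref{coupLem}(2) with $t=x^4$ and $q=\frac12\one\{n\wedge n'\ge e^{-1/4}N\}\le p$.

Recall that $\P(\min_{j\le h}S_j\ge-y)\asymp h^{-1/2}$ for fixed $y\ge0$, since $S$ is centered with finite variance \cite[Chapter XII]{Fel}. By monotonicity, \eqref{lindEq} and \eqref{compEq}, we get $\P(Y_h\ge L-1/4)\le Ch^{-1/2}$ for $1\le h\le t$ and any start. If $\Lambda_0\le x$ and $h\ge x^2$, then time reversal and Harris' inequality give
\[
\P(\Lambda_h=0)\ge\P\big(\min_{j\le h}S_j\ge0\big)\,\P(S_h\ge x)\ge ch^{-1/2}.
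\]
Hence, $G(z)\ge c\log x$ and $\max G\le C\log x$. Thus, $\P_z(H\le x^4)\ge c$, with $c$ independent of $i$. By Kolmogorov's inequality, whp both true log-scopes are above $L-x^3$ at time $x^4$. We can therefore repeat the argument with $i+1$. Any fixed number $j$ of rounds takes time $o(L)$, and they all fail with probability at most $(1-c)^j+o(1)$.
\end{proof}

\subsection{Proof for $\mu<1$}
The function $\theta\mapsto\E e^{\theta\xi}$ is strictly convex, has slope $\log\mu<0$ at $0$ and diverges at $1$. So $\kappa$ is well defined. We take $\e<\kappa$ and put $\theta=\kappa-\e$. Note that $b_N\asymp N/\sum_{r\le N}r^{-2\kappa}$.

\begin{lemma}[Subcritical scopes]\label{subLem}
Let $\mu<1$. There are $\rho<1$ and $C_0>0$ such that the following hold.
\begin{enumerate}
\item $\Pi[r,\infty)\sim C_0r^{-\kappa}$, $\max_n\E_n\tau_r\le Cr^\kappa$, and $\Pi_N[r,N]\asymp r^{-\kappa}$ for $1\le r\le N$.
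\item $\P_n(n_h\ge r)\le C\rho^h(n/r)^\theta+Cr^{-\kappa}$.
\item $|\Pi_N[r,N]-\Pi[r,\infty)|\le Cr^{-\kappa}(r/N)^\e$ for $1\le r\le N$. Moreover, the measures $N^\kappa\Pi_N(N\,\cdot)$ converge vaguely on $(0,1]$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Decay of interactions]\label{greenLem}
Let $\mu<1$. For some $\eta>0$, we have $\E_zp(\tZ_h)\le C(h^{-1-\eta}+1/b_N)$ for all $z$ and $h\ge1$.
\end{lemma}

\begin{lemma}[Short times]\label{shortLem}
Let $\mu<1$. For every fixed $j$, the sequence $b_N\P_\nu(H\le j)$ has a finite limit.
\end{lemma}

Again, we first show how the lemmas imply the theorem.

\begin{proof}[Proof of Theorem \ref{oneThm}; $\mu<1$]
By \eqref{avEq} and Lemma \ref{subLem},
\[
\nu(p)\asymp N^{-1}\sum_{r\le N}\Pi_N[r,N]^2\asymp1/b_N.
\]
Thus, $\P(\zeta\le t)\le Ct/b_N$ under $\nu$ and $\nu_0$. As $N^\kappa=o(b_N)$, Lemma \ref{expLem} applies with $t'=\sqrt{N^\kappa b_N}$. Lemma \ref{coupLem}(2) with $q=p$ and Lemma \ref{greenLem} give $\P_\nu(H\le b_N)\ge c$. Together, these facts show that $\bt\asymp b_N$. It remains to prove that $b_N/\bt$ converges.

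Let $P$ be the kernel of the true pair killed at coalescence, and $\tilde P$ the kernel of the independent pair. Put $u=1-f$ and $u_j(z)=\P_z(H\le j)$. Conditioning on the first step gives $u=p+Pu-1/\bt$ and $u_{j+1}=p+Pu_j$. In the supremum norm, it follows that $\|u-u_j\|\le\|P^ju\|+j/\bt$. Since $\nu\tilde P=\nu$, Lemma \ref{coupLem} gives
\[
\big|1/\bt-\P_\nu(H=j+1)\big|=\big|\nu\big((P-\tilde P)(u-u_j)\big)\big|\le8\nu(p)\big(\|P^ju\|+j/\bt\big).
\]
By Lemma \ref{shortLem}, it therefore suffices to show that the nonincreasing sequence $\eta_j=\limsup_N\|P^ju\|$ tends to $0$. Distinguishing the cases $\zeta\le j$, $j<\zeta\le2j$ and $\zeta>2j$, we get
\[
P^{2j}u(z)\le\tfrac34\|P^ju\|+\P_z(j<\zeta\le2j)+\E_zu(\tZ_{2j}).
\]
By \eqref{fEq} and Lemmas \ref{coupLem} and \ref{greenLem}, the last two terms are at most $Cj^{-\eta}+o(1)$. Hence, $\eta_{2j}\le\frac34\eta_j+Cj^{-\eta}$, and $\eta_j\to0$.
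\end{proof}

\begin{proof}[Proof of Lemma \ref{subLem}]
{\bf Part (1).} Since $\E e^{\theta\xi}<1$, formula \eqref{psiEq} gives, for some $\rho_0<1$,
\begin{equation}\label{driftEq}
\E_n\hn_1^\theta\le\rho_0n^\theta+C,\qquad\E_n\big|\hn_1^\kappa-n^\kappa e^{\kappa\xi_1}\big|\le Cn^\theta.
\end{equation}
In particular, $\Pi$ exists and $\Pi(n^\theta)<\infty$. We use Goldie's implicit renewal theorem \cite[Theorem 2.3 and Corollary 2.4]{Gol} in the following form. Let $M>0$ satisfy $\E M^\kappa=1$ and $\E[M^\kappa\log_+M]<\infty$, with $\log M$ nonarithmetic. Let $\Phi$ be a random map, and let $R\ge0$ be independent of $(M,\Phi)$, with $\Phi(R)$ distributed as $R$ and $\E|\Phi(R)^\kappa-(MR)^\kappa|<\infty$. Then, $r^\kappa\P(R>r)$ has a finite limit. By \eqref{driftEq}, this applies to $\Pi$ with $M=e^{\xi_1}$. Call the limit $C_0$.

For large $C_1$, the nondecreasing function $v(n)=(n^\kappa-C_1n^\theta)_+$ satisfies $\E_nv(\hn_1)\ge v(n)+c$. Where $v>0$, this follows from \eqref{driftEq}; where $v=0$, it holds because $F$ is unbounded. Optional stopping and \eqref{overEq} give $\E_n\tau_r\le Cr^\kappa$. By Kac's formula,
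\[
\Pi[r,\infty)\ge\Pi_N[r,N]\ge(1+\max_n\E_n\tau_r)^{-1}\ge cr^{-\kappa}.
\]
In particular, $C_0>0$.

{\bf Part (2).} For suitable $C_2$ and $\rho<1$, we have $\E_n[\hn_1^\theta+C_2;\,\hn_1\ne n_*]\le\rho(n^\theta+C_2)$. For large $n$, this follows from \eqref{driftEq}. For the finitely many other $n$, choose $C_2$ large and use that $\P_n(\hn_1=n_*)>0$. Iterating gives
\begin{equation}\label{tabooEq}
\P_n\big(\hn_h\ge r,\ \hn_i\ne n_*\text{ for }1\le i\le h\big)\le C\rho^h(n/r)^\theta.
\end{equation}
After a visit to $n_*$, the chain lies below a stationary copy. This proves (2).

{\bf Part (3).} Let $(\hn_h)_{h\in\Z}$ be stationary. Let $n^{(j)}$ be the torus chain driven by the same variables and started from $N\wedge\hn_{-j}$ at time $-j$. Visits to $n_*$ reset all these chains. So $n_0^{(j)}$ is eventually constant in $j$, and its limit $n_0^{(\infty)}$ has law $\Pi_N$. If $n_0^{(j)}\ne n_0^{(\infty)}$, then for some $i>j$ we have $\hn_{-i}>N$ and $\hn$ avoids $n_*$ during $(-i,0]$. By \eqref{tabooEq} and (1),
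\begin{equation}\label{truncEq}
\P\big(n_0^{(j)}\ne n_0^{(\infty)},\ \hn_0\ge r\big)\le C\rho^jr^{-\theta}\,\Pi(n^\theta\one\{n>N\})\le C\rho^jr^{-\kappa}(r/N)^\e.
\end{equation}
The case $j=0$ is the first assertion.

For the second, let $\phi$ be continuous with compact support in $(0,1]$. By \eqref{truncEq}, it suffices to show that
\[
N^\kappa\E\phi(n_0^{(j)}/N)=N^\kappa\sum_n\Pi(\{n\})\,\E_{N\wedge n}\phi(n_j/N)
\]
converges for fixed $j$. By \eqref{psiEq}, the expectation on the right converges to a bounded continuous function of $x$ when $n/N\to x>0$. For $\theta'\in(\kappa,1)$, it is at most $C(n/N)^{\theta'}$ by \eqref{overEq}, so the terms with $n\le xN$ contribute $O(x^{\theta'-\kappa})$. Convergence now follows from $\Pi[r,\infty)\sim C_0r^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{greenLem}]
Put $j=\lfloor h/2\rfloor$ and $M=\max_{i\le j}(\tn_i\vee\tn_i')$. Given the scopes, $\tD_h$ contains an independent summand that is uniform on $M$ points. Hence, it takes each value with probability at most $1/M$. By \eqref{avEq},
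\[
\E_zp(\tZ_h)\le\E_z\Big[1\wedge\frac{\tn_h\wedge\tn_h'}M\Big]=\E_z\Big[\frac1M\sum_{r\le M}\P(\tn_h\ge r\,|\,\FF_j)\,\P(\tn_h'\ge r\,|\,\FF_j)\Big].
\]
By Lemma \ref{subLem}(2), each product is at most $C\rho^{h/2}(M/r)^\theta+Cr^{-2\kappa}$. So the right-hand side is at most $C\rho^{h/2}+C\,\E_z[1/b_M]$.

Fix $\theta'\in(\kappa,1\wedge2\kappa)$. Then, $1/b_M\le1/b_N+CM^{-\theta'}\one\{M<N\}$. Lemma \ref{subLem}(1) and the Markov property give $\P_z(M<r)\le2\exp(-cj/r^\kappa)$ for $r\le N$. Summing over dyadic $r$ yields $\E_z[M^{-\theta'};M<N]\le Ch^{-\theta'/\kappa}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shortLem}]
Put $w_N(n,n')=\sum_x\P_{(x,n,n')}(H\le j)$, so that $N\P_\nu(H\le j)=\Pi_N^{\otimes2}(w_N)$. By Lemma \ref{coupLem}, \eqref{avEq} and \eqref{overEq},
\begin{equation}\label{wEq}
w_N(n,n')\le4\sum_{h<j}\E[\tn_h\wedge\tn_h']\le C(n\wedge n')^{3/4}(n\vee n')^{1/4}\le C\sqrt{nn'}.
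\end{equation}
The terms with $|x|>R(n\vee n')$ contribute only if some scope before time $j$ exceeds $R(n\vee n')/j$. By \eqref{overEq}, the probability of this tends to $0$ as $R\to\infty$, and $\E(\tn_h\wedge\tn_h')^{3/2}\le C(n\vee n')^{3/2}$. By H\"older's inequality, these terms therefore sum to $o(n\vee n')$ as $R\to\infty$, uniformly in $n,n',N$.

If $\kappa>1/2$, it follows that $w_N$ converges pointwise to its analogue on $\Z$. Since $\Pi(\sqrt n)<\infty$, the claim follows from \eqref{wEq} and Lemma \ref{subLem}(3).

For $\kappa\le1/2$, we need a scaling limit. Suppose that $r\to\infty$ and $(x,n,n',N)/r\to(\bar x,\bar n,\bar n',\bar N)$, where $\bar n,\bar n'\in(0,\infty)$ and $\bar N\in(0,\infty]$. One step of the true pair is determined by the maxima over $I\cap I'$, $I\setminus I'$ and $I'\setminus I$, and by their locations. All of these are independent, and the locations are uniform. Divided by $r$, each maximum has a Fr\'echet limit, or tends to $0$ if its set has size $o(r)$. Thus, $p(z)$ converges, and so does the law of $Z_1/r$ restricted to $\{H>1\}$. The limiting scopes are positive and finite. By induction on $j$, $\P_z(H\le j)$ converges along every such sequence, to a limit depending only on $(\bar x,\bar n,\bar n',\bar N)$. Summing over $x$, we see that $w_N(n,n')/r$ converges to a function of $(\bar n,\bar n',\bar N)$. As this holds along every sequence, the limit is continuous and the convergence is locally uniform in $(\bar n,\bar n')$.

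If $\kappa<1/2$, take $r=N$. Then, $b_N\P_\nu(H\le j)$ is the integral of $w_N/N$ with respect to $(N^\kappa\Pi_N)^{\otimes2}$. By \eqref{wEq}, the region $n\wedge n'\le yN$ contributes $O(y^{1/2-\kappa})$. So Lemma \ref{subLem}(3) gives convergence.

If $\kappa=1/2$, consider the contribution of $\{r\le n\vee n'<2r\}$ to $\Pi_N^{\otimes2}(w_N)$. By \eqref{wEq}, it is bounded, and the part with $n\wedge n'\le yr$ is $O(y^{1/4})$. By Lemma \ref{subLem}(1) and (3) and the scaling limit with $\bar N=\infty$, it converges to a constant as $r\to\infty$ and $r/N\to0$. Summing over dyadic $r\le N$ shows that $\Pi_N^{\otimes2}(w_N)/\log N$ converges.
\end{proof}

\section{Distances -- Tail index above one}\label{lightSec}

Put $A(s)=s^2/V(s)=1/\E[1\wedge(F/s)^2]$. This function is regularly varying with index $\alpha$, where $\alpha=\de$ under (S) and $\alpha=2$ under (G). Moreover, $b_N\asymp A(N)$. If $M_n$ denotes the maximum of $n$ copies of $\vp(F)$, then
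\begin{equation}\label{maxEq}
\E[1\wedge(M_n/s)^2]\le Cn/A(s)\qquad(s\ge1).
\end{equation}
Since $\bar F\le1/A$, we have $\E F<\infty$, and thus $\E M_n=o(n)$. Hence, $\E_n\hn_1\le n/2+C$ and $\E_n\hn_j\le2^{-j}n+C$. By the ergodic theorem under a drift condition \cite[Theorem 14.0.1]{MT}, $\Pi$ exists, $\mm<\infty$, and $\E_n\vartheta(\hn_j)\to\Pi(\vartheta)$ whenever $|\vartheta(n)|\le Cn$. If $\E F^2<\infty$, then also $\Pi(n^2)\le\mm\,\E\vp(F)^2<\infty$.

Start the true pair from $\nu_0$. Fix $\la>0$ and put $\beta=e^{-\la/b_N}$. We study the discounted occupation measure
\[
\OO_N=\frac1{b_N}\sum_{h\ge0}\beta^h\,\P(D_h/N\in\cdot\,,\ h<H)
\]
on the circle $\R/\Z$, and write $\hat\OO_N(k)$ for its Fourier coefficients.

\begin{lemma}[Fourier coefficients]\label{fourLem}
For each $k\in\Z$, we have $(\la+\psi(k))\hat\OO_N(k)+\E\beta^H\to\one\{k=0\}$.
\end{lemma}

\begin{lemma}[Time spent at short distance]\label{nearLem}
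For small $\eta>0$, we have $\limsup_N\OO_N[-\eta,\eta]\le C\eta^\alpha$.
\end{lemma}

Together, these two lemmas identify the Laplace transform.

\begin{proof}[Proof of Theorem \ref{lightThm}]
Pass to a subsequence along which $\E\beta^H\to\mathcal L$ and $\OO_N\to\OO$ weakly. By Lemma \ref{fourLem},
\[
\hat\OO(k)=\frac{\one\{k=0\}-\mathcal L}{\la+\psi(k)}.
\]
Since $\psi(k)\asymp|k|^\alpha$ with $\alpha>1$, these coefficients are summable, and $\OO$ has a continuous density. By Lemma \ref{nearLem}, the density vanishes at $0$. That is,
\[
\frac1\la-\mathcal L\sum_{k\in\Z}\frac1{\la+\psi(k)}=0,
\]
which is the asserted formula. It tends to $1$ as $\la\to0$ and to $0$ as $\la\to\infty$. The continuity theorem for Laplace transforms concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fourLem}]
For $k=0$, sum the geometric series. Now, fix $k\ne0$ and put $e(x)=e^{2\pi ikx/N}$ and $\chi_h=\one\{h<H\}e(D_h)$. A step $\Delta$ from scope $n$ satisfies
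\[
g_N(n):=1-\E e(\Delta)=1-\frac{\sin(\pi kn/N)}{n\sin(\pi k/N)}\in\big[0,C(n/N)^2\big].
\]
Let $\Delta_h,\Delta_h'$ be the steps taken from layer $h$, and put $R_h=\E[(e(\Delta_h)-1)(e(-\Delta_h')-1)\,|\,\FF_h]$. Write $\langle U_h\rangle=b_N^{-1}\sum_h\beta^h\E U_h$. Telescoping $\beta^he(D_h)$ between $0$ and $H$, and using $\E e(D_0)=0$ and $e(D_H)=1$, we find
\begin{equation}\label{teleEq}
\E\beta^H=-(1-\beta)b_N\langle\chi_h\rangle-\beta b_N\big\langle\chi_h\big(g_N(n_h)+g_N(n_h')-R_h\big)\big\rangle.
\end{equation}
Here, $\langle\chi_h\rangle=\hat\OO_N(k)$ and $(1-\beta)b_N\to\la$.

We use two facts repeatedly. First, $\E\sum_{h<H}p(Z_h)=\P(H<\infty)\le1$. Second, all $n_h$ and $n_h'$ are stochastically below $\Pi$, hence uniformly integrable. So, if the $U_h\ge0$ are uniformly bounded and $\langle U_h\rangle\to0$, then also $\langle U_h(n_{h+j}+n_{h+j}')\rangle\to0$ for fixed $j$.

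{\bf Step 1: the cross term is negligible.} For the independent pair, the analogue of $R_h$ is $g_N(n_h)g_N(n_h')$. By Lemma \ref{coupLem},
\[
|R_h|\le g_N(n_h)g_N(n_h')+Cp(Z_h)(n_h\wedge n_h')/N.
\]
By \eqref{maxEq}, $\E g_N(n_h)\le C/b_N$. Thus, for $\eta\in(0,1)$, the times with $n_h\wedge n_h'\le\eta N$ contribute $O(\eta)$ to $b_N\langle|\chi_hR_h|\rangle$.

For the other times, put $\e_N=\P(\vp(F)>\eta N)\le C_\eta/b_N$. If the walkers are apart and both have a scope above $\eta N$, they have found two distinct nodes with such a scope. Hence,
\[
\P\big(h+1<H,\ n_{h+1}\wedge n_{h+1}'>\eta N\big)\le\E\big[n_h\e_N(1\wedge n_h'\e_N)\big]=o(1/b_N)
\]
uniformly in $h$. As $\eta$ is arbitrary, $b_N\langle|\chi_hR_h|\rangle\to0$.

{\bf Step 2: the one-step mean.} Put $\vartheta_N(n)=b_N\E g_N(N\wedge M_n)$, which is at most $Cn$ by \eqref{maxEq}. We claim that $\vartheta_N$ converges pointwise to a function $\vartheta$ with $\Pi(\vartheta)=\psi(k)/2$.

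Under (S), we have $\P(M_n>xN)\sim nx^{-\de}\bar F(N/2)$, and the event $\{M_n\le\eta N\}$ contributes $O(\eta^{2-\de})$ to $\vartheta_N(n)$. This gives $\vartheta(n)=n\psi(k)/(2\mm)$.

Under (G), we have $s^2\bar F(s)=o(V(s))$, so that $\{M_n>\eta N\}$ contributes $o(1)$. For $m\le\eta N$,
\[
g_N(m)=(1+O(\eta^2))\,\frac{\pi^2k^2(m^2-1)}{6N^2}.
\]
If $\E F^2=\infty$, then $\E[M_n^2;M_n\le\eta N]\sim4nV(N)$, and $\vartheta(n)=\pi^2k^2n/\mm$. Otherwise, $\vartheta(n)$ equals $\pi^2k^2(\E M_n^2-1)$ divided by the stationary mean of $\hn_0^2-1$. In both cases, $\Pi(\vartheta)=\pi^2k^2$, as claimed.

{\bf Step 3: averaging.} We have $|\chi_{h+1}-\chi_h|\le\one\{H=h+1\}+\omega_h$ with $\omega_h=2\wedge C(n_h+n_h')/N$, and $\langle\omega_h\rangle\to0$. The location of the maximum over $I\cup I'$ is independent of its value. So \eqref{maxEq} gives
\[
b_N\E\big[|\chi_{h+1}-\chi_h|\,g_N(n_{h+1})\,\big|\,\FF_h\big]\le C\big(\one\{h<H\}p(Z_h)+\omega_h\big)(n_h+n_h').
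\]
By the two facts above, it follows that $b_N\langle\chi_hg_N(n_h)\rangle=\langle\chi_h\vartheta_N(n_h)\rangle+o(1)$. For fixed $j$, we also have $\langle|\chi_{h+j}-\chi_h|\rangle\to0$. Shifting the index by $j$ therefore gives
\[
\langle\chi_h\vartheta_N(n_h)\rangle=\langle\chi_h\vartheta_N(n_{h+j})\rangle+o(1)=\langle\chi_h\vartheta_{N,j}(n_h)\rangle+o(1),
\]
where $\vartheta_{N,j}(n)=\E_n\vartheta_N(n_j)\le Cn$. For fixed $n$, we have $\vartheta_{N,j}(n)\to\psi(k)/2$ as first $N\to\infty$ and then $j\to\infty$. By uniform integrability,
\[
b_N\langle\chi_hg_N(n_h)\rangle=\tfrac12\psi(k)\langle\chi_h\rangle+o(1).
\]
The same holds for $n_h'$. Inserting this and Step 1 into \eqref{teleEq} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nearLem}]
Put $\ell=\lceil\eta N\rceil$ and $t=C_1A(\ell)$, where $C_1$ is chosen below. Call a state \emph{close} if $|x|,n,n'\le\ell$. We claim that
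\begin{equation}\label{closeEq}
\P_z(H\le t)\ge c\qquad\text{for all close }z,
\end{equation}
where $c$ and $C_1$ do not depend on $\eta$. Then, the expected number of close states before $H$ is at most $t/c$. Since $\sup_h\P(n_h\vee n_h'>\ell)\to0$ and $A(\ell)/A(N)\to\eta^\alpha$, the lemma follows.

To prove \eqref{closeEq}, we estimate the law of $\Sigma_h=\tD_h-\tD_0$. For $n\ge3$ and $1\le|k|\le N/2$, the Dirichlet kernel satisfies
\[
\Big|\frac{\sin(\pi kn/N)}{n\sin(\pi k/N)}\Big|\le1-c\big(1\wedge(kn/N)^2\big).
\]
The scopes $\tn_1,\tn_2,\dots$ dominate i.i.d.\ copies of $N\wedge\vp(F)$. Thus, the $k$th Fourier coefficient of $\Sigma_h$ is at most $\exp(-c(h-1)/A(N/|k|))$ in modulus. Fix $\alpha'\in(1,\alpha)$. By Potter's bounds \cite{BGT}, $A(s)\le CA(\ell)\max\{(s/\ell)^{\alpha'},(s/\ell)^3\}$ for $s\ge2$. Fourier inversion and comparison with an integral now give, for any start and $h\ge1$,
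\begin{equation}\label{antiEq}
\max_y\P_z(\Sigma_h=y)\le\frac1N+\frac C\ell\Big[\Big(\frac{A(\ell)}h\Big)^{1/\alpha'}+\Big(\frac{A(\ell)}h\Big)^{1/3}\Big].
\end{equation}
For large $C_1$ and small $\eta$, this implies $\P_z(|\Sigma_h|<\ell)\le1/4$ whenever $h\ge t/2$.

Next, let $z$ be close and $h\le t$. Chebyshev's inequality given the scopes, followed by \eqref{maxEq} and $\E\tn_j\le2^{-j}\ell+C$, yields
\[
\P_z(|\Sigma_h|>R\ell)\le\sum_{j<h}\E_z\Big[1\wedge\Big(\frac{\tn_j}{R\ell}\Big)^2+1\wedge\Big(\frac{\tn_j'}{R\ell}\Big)^2\Big]\le\frac2{R^2}+\frac{C(\ell+t)}{A(R\ell)}.
\]
This is at most $1/4$ for a large constant $R$ and all large $N$.

Moreover, $\P_z(\Sigma_h=y)$ is a nonincreasing function of $|y|$. Indeed, summing such a function $\phi$ over a window of radius $r<N/2$ preserves this property: the sums at $y$ and $y+1$ differ by $\phi(y-r)-\phi(y+r+1)\ge0$ for $0\le y\le N/2-1$. Summing over the whole torus gives a constant. Consequently, for close $z$ and $t/2\le h\le t$,
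\[
\P_z(\tD_h=0)\ge\frac{\P_z(\ell\le|\Sigma_h|\le R\ell)}{2R\ell+1}\ge\frac c\ell.
\]

Finally, apply Lemma \ref{coupLem}(2) with $q(z)=\P_z(\tD_1=0)=|I\cap I'|/(nn')\le p(z)$. The last display gives $G(z)\ge ct/\ell$ for close $z$, and \eqref{antiEq} gives $\max G\le Ct/\ell$. Since $t/\ell\to\infty$, this proves \eqref{closeEq}.
\end{proof}

\end{document}
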